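\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[A short proof for the Muskat problem in 2D]{The Muskat problem in 2D: a short proof of well-posedness and real-analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B.-V. Matioc's theorems on the two-dimensional Muskat problem with equal viscosities. The problem generates a semiflow on $H^s(\R)$, where $s\in(3/2,2)$ without surface tension and $s\in(2,3)$ with surface tension. Solutions exist as long as their $H^s$-norm stays bounded, and they are real-analytic for positive times. We view the difference quotient of the interface as one element of a Banach algebra, which makes the equation visibly analytic. Parabolicity then needs to be checked only for smooth interfaces, and the inverse function theorem does the rest. The proof uses no Calder\'on--Zygmund theory, localization, rough commutator estimates, or theory of analytic semigroups.
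\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S1}

The Muskat problem \cite{Mu34} models two immiscible fluids which move through a porous medium according to Darcy's law. Suppose that the fluids fill the plane, have the same viscosity, and are separated by the graph of a function $f(t,\cdot)$ that vanishes at infinity. In a suitable unit of time the motion is then governed by
\begin{equation}\label{P}
\left\{
\begin{aligned}
\p_tf&=\sigma\PV\int_\R\frac{y+f'\,\delta_yf}{y^2+(\delta_yf)^2}\,\tau_y[(\kappa(f))']\,dy
+\Theta\PV\int_\R\frac{y\,\delta_yf'}{y^2+(\delta_yf)^2}\,dy,\qquad t>0,\\
f(0)&=f_0,
\end{aligned}\right.
\end{equation}
cf. \cite[Section 2]{Ma19}. Here $f'=\p_xf$, $\tau_yh:=h(\cdot-y)$, $\delta_yh:=h-\tau_yh$, and $\kappa(f):=f''(1+f'^2)^{-3/2}$ is the curvature. The constant $\sigma$ is the surface tension coefficient, and $\Theta$ is the specific weight of the lower fluid minus that of the upper one. We treat the two regimes
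\[
\text{(a)}\ \ \sigma=0,\ \Theta>0,\qquad\qquad\text{(b)}\ \ \sigma>0,\ \Theta\in\R.
\]

In regime (a), local well-posedness was obtained by energy methods for data in $H^3$ \cite{CG07} and in $W^2_p$ \cite{CGSV17}. Matioc \cite{Ma19} reached $H^s$ with $s>3/2$ and treated regime (b) as well. His proof uses Murai's bound for singular integrals of Calder\'on type \cite{TM86}, a localization argument for each regime, explicit estimates of Taylor remainders, and Amann's theory of quasilinear parabolic equations \cite{Am93}.

Alazard and Lazar \cite{AL20} found a simpler proof of existence and uniqueness in regime (a), which also covers homogeneous spaces. They paralinearize the equation at a rough interface. This requires remainder estimates in Besov spaces, a refined Kato--Ponce inequality, and a commutator estimate for the Hilbert transform with H\"older coefficients. More general physical settings are studied by paradifferential calculus in \cite{Ng20,NP20} and by potential theory and localization in \cite{AMW26,MP26}. For rougher data see \cite{AMW26,AN23,CNX22,MM21}.

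In this paper we reprove Theorems 1.1--1.3 of \cite{Ma19} in full. The results are not new, and our contribution is the proof. We write \eqref{P} as $\dot f=A(f)[f]$ and proceed in three steps.
\begin{enumerate}
\item The function $y\mapsto\delta_yf/y$ belongs to a Banach algebra of kernels whose singular integrals are bounded for elementary reasons. The nonlinearity in \eqref{P} is essentially inversion in this algebra, so $A$ is real-analytic.
\item For $f\in C_0^\infty(\R)$, one integration by parts identifies the principal part of $A(f)$ and leads to G\aa rding's inequality. Its leading constant depends only on $\|f'\|_\infty$, so the inequality extends to $f\in H^s$ by density.
\item Consequently $f\mapsto(\dot f-A(f)[f],f(0))$ is an analytic diffeomorphism from the energy space onto an open set. Existence, continuous dependence, and smoothing all follow from this, with no approximation scheme.
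\end{enumerate}
Thus the only information needed about rough interfaces is a mapping property. All structural computations are done for smooth interfaces, where lower order constants need not be tracked.

Several ideas are borrowed. The quasilinear formulation, the principal parts, and the lowering of $s$ in the continuation argument are from \cite{Ma19}. The energy space is the one used in \cite{AL20,NP20}. Abels, Matioc, and Walker \cite[Proposition 2.2]{AMW26} also pass from more regular to rough interfaces by density; they do so for the generator property, which they first prove by localization. Deriving local existence from the inverse function theorem by modifying the right-hand side near $t=0$ is a device of Hamilton \cite{Ha82}, see also \cite{MaMa12}. Analyticity of solutions is obtained by Angenent's parameter trick \cite{An90,ES96}, as in \cite{Ma19}. The splitting in Lemma~\ref{L1} is the classical one for H\"older kernels \cite{Mus53}, and \eqref{B} is a crude form of Bony's paraproduct \cite{Bo81}.

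\medskip
We write $H^r:=H^r(\R)$ for the real Sobolev spaces, and $C^\omega$ stands for real-analyticity.

\begin{thm}[Well-posedness without surface tension]\label{MT1}
Let $\sigma=0$, $\Theta>0$, and $s\in(3/2,2)$. For every $f_0\in H^s$ there is a unique maximal classical solution
\[
f=f(\cdot;f_0)\in C([0,T_+),H^s)\cap C((0,T_+),H^2)\cap C^1((0,T_+),H^1)
\]
of \eqref{P}, where $T_+=T_+(f_0)\in(0,\infty]$. The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow on $H^s$. If $f$ is bounded in $H^s$ on $[0,T]\cap[0,T_+)$ for each $T>0$, then $T_+=\infty$.
\end{thm}

\begin{thm}[Well-posedness with surface tension]\label{MT2}
Let $\sigma>0$, $\Theta\in\R$, and $s\in(2,3)$. Then all assertions of Theorem~\ref{MT1} hold in the class
\[
C([0,T_+),H^s)\cap C((0,T_+),H^3)\cap C^1((0,T_+),L_2).
\]
\end{thm}

\begin{thm}[Real-analyticity]\label{MT3}
The solutions in Theorems~\ref{MT1} and \ref{MT2} are real-analytic functions of $(t,x)\in(0,T_+)\times\R$, and $f\in C^\omega((0,T_+),H^n)$ for all $n\in\N$.
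\end{thm}

\noindent{\bf Notation and tools.}
Let $J:=(1-\p_x^2)^{1/2}$, with symbol $\langle\xi\rangle:=(1+\xi^2)^{1/2}$. We set $\|h\|_r:=\|J^rh\|_{L_2}$ and $\langle u,v\rangle_r:=\int J^ru\,J^rv\,dx$. This scalar product extends to $H^{r-m}\times H^{r+m}$, with $|\langle u,v\rangle_r|\le\|u\|_{r-m}\|v\|_{r+m}$. Plancherel's theorem gives
\begin{equation}\label{diff}
\|\delta_yh\|_r\le2|y|^\theta\|h\|_{r+\theta},\qquad 0\le\theta\le1.
\end{equation}
We use the interpolation inequality for the norms $\|\cdot\|_r$, the method of continuity \cite[Theorem 5.2]{GT01}, the analytic inverse and implicit function theorems \cite[\S15]{De85}, and the following textbook facts, cf. \cite[Chapter 2]{BCD11} and \cite[Lemma III.1.2]{Te77}.
\begin{itemize}
\item[(F1)] If $a>1/2$ and $|\nu|\le a$, then $\|uv\|_\nu\le C\|u\|_a\|v\|_\nu$.
\item[(F2)] If $a>1/2$ and $F\in C^\infty(\R)$ with $F(0)=0$, then $u\mapsto F(u)$ maps bounded subsets of $H^a$ to bounded subsets of $H^a$.
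\item[(F3)] The space $L_2((0,T),H^{r+m})\cap H^1((0,T),H^{r-m})$ embeds into $C([0,T],H^r)$. For its elements $\|h\|_r^2$ is absolutely continuous, with derivative $2\langle\dot h,h\rangle_r$.
\end{itemize}

\noindent{\bf An abstract result.}
The three theorems are instances of the following statement, which we prove in Appendix~\ref{SA}. The order of the equation is $2m$.

\begin{thm}\label{TA}
Let $m\in\{1/2,3/2\}$ and $s\in(3/2,3/2+m)$. Assume that the operators $A(f)$, $f\in H^s$, have the following properties for both $r=3/2$ and $r=s$.
\begin{itemize}
\item[(H1)] $A\in C^\omega(H^s,\kL(H^{r+m},H^{r-m}))$, and $A(\tau_yf)\tau_y=\tau_yA(f)$ for all $y\in\R$.
\item[(H2)] For each $M>0$ there is $c>0$ such that every $f\in C_0^\infty(\R)$ with $\|f\|_s\le M$ satisfies, with some $C=C(f)$,
\begin{equation}\label{G}
\langle A(f)[h],h\rangle_r\le-c\|h\|_{r+m}^2+C\|h\|_r^2,\qquad h\in H^{r+m}.
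\end{equation}
\end{itemize}
Then, for each $f_0\in H^s$, the problem
\begin{equation}\label{QP}
\dot f=A(f)[f],\quad t>0,\qquad f(0)=f_0,
\end{equation}
has a unique maximal classical solution
\begin{equation}\label{class}
f\in C([0,T_+),H^s)\cap C((0,T_+),H^{3/2+m})\cap C^1((0,T_+),H^{3/2-m}).
\end{equation}
These solutions form a semiflow on $H^s$ and have the regularity stated in Theorem~\ref{MT3}. Assume in addition:
\begin{itemize}
\item[(H3)] {\rm(H1)} and {\rm(H2)} also hold with $s$ replaced by some $\ov s\in(3/2,s)$, and the set $\{A(f)[f]:f\in H^{3/2+m},\ \|f\|_s\le M\}$ is bounded in $H^{-1}$ for each $M>0$.
\end{itemize}
Then $T_+<\infty$ implies $\sup_{[0,T_+)}\|f(t)\|_s=\infty$.
\end{thm}

\section{The problem without surface tension: mapping properties}\label{S2}

In regime (a) we may rescale time so that $\Theta=1$. Then \eqref{P} reads $\dot f=\Phi(f)[f]$, where
\begin{equation}\label{Phi}
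\Phi(f)[h]:=\PV\int_\R k_f(y)\,q_{h'}(y)\,dy,\qquad q_f(y):=\frac{\delta_yf}{y},\qquad k_f:=\frac1{1+q_f^2}.
\end{equation}
We regard $q_f$ and $k_f$ as functions of $y$ whose values are functions of $x$.

\medskip\noindent{\bf An algebra of kernels.}
For the moment let $s>3/2$ be arbitrary, and fix $a$ and $\gamma$ with
\[
\max\{1/2,s-3/2\}<a<s-1,\qquad\gamma:=s-1-a\in(0,1/2).
\]
By (F1), $\bB:=\R\oplus H^a$ is a Banach algebra with unit which acts on $H^\nu$ by multiplication for $|\nu|\le a$. Let $\bK$ consist of the continuous functions $k:\R\to\bB$ for which there is $k_\infty\in\R$ with
\[
\|k\|_\bK:=|k_\infty|+\sup_{y\in\R}(1+|y|)\|k(y)-k_\infty\|_\bB+\sup_{0<|y|\le1}\frac{\|k(y)-k(0)\|_\bB}{|y|^\gamma}<\infty.
\]
Under pointwise multiplication $\bK$ is again a Banach algebra with unit, up to an equivalent norm. For $k\in\bK$ we set
\[
V_k:=\PV\int_\R k(y)\,\frac{dy}{y},\qquad S_k[h]:=\PV\int_\R k(y)\,\tau_yh\,\frac{dy}{y}.
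\]
Principal values are limits, in $\bB$ and in $H^\nu$ respectively, of the integrals over $\e<|y|<1/\e$.

\begin{lemma}\label{L1}
Let $|\nu|\le a$. The linear maps $k\mapsto V_k$ and $k\mapsto S_k$ are bounded from $\bK$ to $\bB$ and to $\kL(H^\nu)$, respectively.
\end{lemma}
\begin{proof}
Write
\[
k(y)=k(0){\bf1}_{[|y|<1]}+k_\infty{\bf1}_{[|y|\ge1]}+k_*(y),\qquad\|k_*(y)\|_\bB\le\|k\|_\bK\min\{|y|^\gamma,|y|^{-1}\}.
\]
The term $k_*$ gives absolutely convergent integrals in $\bB$ and in $H^\nu$. The first two terms are even in $y$, so they do not contribute to $V_k$. They contribute to $S_k$ two truncated Hilbert transforms, multiplied by $k(0)$ and $k_\infty$. The operator $\int_{\e<|y|<R}\tau_y\,dy/y$ has the symbol $-2i\int_\e^R\sin(y\xi)\,dy/y$, which is bounded uniformly in $\e,R,\xi$ and converges pointwise as $\e\to0$ or $R\to\infty$. This proves the claim.
\end{proof}

For $h\in L_2$ the same splitting shows that $S_k[h]$ is also the pointwise principal value almost everywhere, as this is true for the Hilbert transform.

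\begin{lemma}\label{L2}
The linear map $f\mapsto q_f$ is bounded from $H^s$ to $\bK$. The map $f\mapsto k_f$ belongs to $C^\omega(H^s,\bK)$ and is bounded on bounded sets.
\end{lemma}
\begin{proof}
We have $q_f(y)=\int_0^1\tau_{ty}f'\,dt$, which also defines $q_f(0)=f'$. Hence $q_f:\R\to H^a$ is continuous, and \eqref{diff} gives
\[
\|q_f(y)\|_a\le\min\{1,2/|y|\}\|f\|_s,\qquad\|q_f(y)-q_f(0)\|_a\le2|y|^\gamma\|f\|_s.
\]
This is the first claim. By (F2), $\sup_y\|k_f(y)\|_\bB$ is bounded in terms of $\|f\|_s$. The identities
\[
k_f(y)-1=-k_f(y)q_f(y)^2,\qquad k_f(y)-k_f(z)=k_f(y)k_f(z)\big(q_f(z)^2-q_f(y)^2\big)
\]
then show that $k_f\in\bK$, with norm bounded in terms of $\|f\|_s$. Thus $1+q_f^2$ is invertible in $\bK$. Inversion in a Banach algebra is analytic, by the Neumann series.
\end{proof}

\noindent{\bf Mapping properties.}
By \eqref{Phi},
\begin{equation}\label{split}
\Phi(f)[h]=V_{k_f}h'-S_{k_f}[h'].
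\end{equation}
The two lemmas therefore yield, for all $s>3/2$ and $|\nu|\le a$, that
\begin{equation}\label{low}
\Phi\in C^\omega(H^s,\kL(H^{\nu+1},H^\nu))\quad\text{and $\Phi$ is bounded on bounded sets.}
\end{equation}
For (H1) we need one more derivative.

\begin{prop}\label{P1}
If $s\in(3/2,2)$ and $0\le\nu\le s-3/2$, then $\Phi\in C^\omega(H^s,\kL(H^{\nu+2},H^{\nu+1}))$.
\end{prop}
\begin{proof}
Let first $f,h\in C_0^\infty(\R)$. In the formula $\Phi(f)[h]=\Phi(0)[h]+\int(k_f-1)q_{h'}\,dy$, the integrand and its $x$-derivative are bounded by $C(1+|y|)^{-2}$. Since $\Phi(0)$ commutes with $\p_x$, differentiation under the integral sign gives
\begin{equation}\label{der}
(1+\p_x)\Phi(f)[h]=\Phi(f)[h+h']+Q(f)[h],\qquad Q(f)[h]:=-2\int_\R k_f^2\,q_f\,q_{f'}\,q_{h'}\,dy.
\end{equation}
The exponents $s-1-\nu$ and $\nu+1-a$ lie in $[0,1]$, and their sum is $1+\gamma$. We apply \eqref{diff} with these exponents if $|y|\le1$, and with $\theta=0$ if $|y|>1$. Together with (F1) we get
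\[
\|q_{f'}(y)q_{h'}(y)\|_\nu\le\frac C{y^2}\|\delta_yf'\|_\nu\|\delta_yh'\|_a\le C\min\{|y|^{\gamma-1},|y|^{-2}\}\|f\|_s\|h\|_{\nu+2}.
\]
So $(k,f,h)\mapsto\int k\,q_{f'}q_{h'}\,dy$ is a bounded trilinear map $\bK\times H^s\times H^{\nu+2}\to H^\nu$. By Lemma~\ref{L2}, $Q\in C^\omega(H^s,\kL(H^{\nu+2},H^\nu))$. In view of \eqref{low}, the identity \eqref{der} extends by density to all $f\in H^s$ and $h\in H^{\nu+2}$, and its right-hand side defines an analytic map $H^s\to\kL(H^{\nu+2},H^\nu)$. The claim follows because $1+\p_x:H^{\nu+1}\to H^\nu$ is an isomorphism.
\end{proof}

\section{The problem without surface tension: the coercivity property}\label{S3}

We now verify (H2), which concerns only $f\in C_0^\infty(\R)$. For such $f$ the numbers $s$ and $a$ in Lemmas~\ref{L1} and \ref{L2} may be taken arbitrarily large.

We say that an operator has \emph{order} $\alpha$ if it is bounded from $H^{r+\alpha}$ to $H^r$ for all $r\in\R$. The elements of $\R\oplus\bigcap_rH^r$ are called \emph{smooth coefficients}. Multiplication by a smooth coefficient $b$ has order $0$, and
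\begin{equation}\label{comm}
J^\alpha b-bJ^\alpha\ \text{ has order }\alpha-1,\qquad\alpha\in\R.
\end{equation}
Indeed, the mean value theorem and Peetre's inequality $\langle\xi\rangle^r\le C\langle\xi-\eta\rangle^{|r|}\langle\eta\rangle^r$ give
\[
\langle\xi\rangle^r\big|\langle\xi\rangle^\alpha-\langle\eta\rangle^\alpha\big|\le C\langle\xi-\eta\rangle^{|r|+|\alpha-1|+1}\langle\eta\rangle^{r+\alpha-1},
\]
and \eqref{comm} follows from Young's convolution inequality on the Fourier side.

The next lemma is the form of G\aa rding's inequality that we need.

\begin{lemma}\label{L3}
Let $m\ge1/2$ and $P=V\p_x-bJ^{2m}+R$, where $V$ and $b$ are smooth coefficients, $b\ge b_0>0$, and $R$ has order $2m-1$. For each $r\in\R$ there is $C$ with
\[
\langle Ph,h\rangle_r\le-\frac{b_0}2\|h\|_{r+m}^2+C\|h\|_r^2,\qquad h\in H^{r+m}.
\]
\end{lemma}
\begin{proof}
We may assume that $h\in C_0^\infty(\R)$. By \eqref{comm}, $J^rPJ^{-r}$ differs from $V\p_x-J^mbJ^m$ by an operator of order $2m-1$. With $z:=J^rh$, integration by parts gives
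\[
\langle Ph,h\rangle_r\le\tfrac12\|V'\|_\infty\|z\|_0^2-b_0\|z\|_m^2+C\|z\|_{m-1}\|z\|_m.
\]
Now use $\|z\|_{m-1}\le\e\|z\|_m+C_\e\|z\|_0$.
\end{proof}

It remains to find the principal part of $\Phi(f)$. The function $\beta$ below is included for use in Section~\ref{S4}.

\begin{lemma}\label{L4}
Let $f,\beta\in C_0^\infty(\R)$ and $k:=(1+\beta q_f)k_f$. Then $S_k\p_x-\pi k(0)J$ has order $0$.
\end{lemma}
\begin{proof}
Let $a$ be arbitrarily large. The function $q_f:\R\to\bB$ is smooth and bounded, and $\p_yq_f=(\tau_yf'-q_f)/y$. Hence $k:\R\to\bB$ is smooth and bounded, and $\p_yk=O(|y|^{-1})$ at infinity. It follows that $p(y):=(k(y)-k(0))/y$ is smooth, with $p=O(|y|^{-1})$ and $\p_yp=O(|y|^{-2})$ in $\bB$. Since $\tau_yh'=-\p_y\tau_yh$, we obtain for $h\in C_0^\infty(\R)$
\[
S_k[h']-k(0)S_1[h']=\PV\int_\R p(y)\,\tau_yh'\,dy=\int_\R\p_yp(y)\,\tau_yh\,dy.
\]
The $H^\nu$-norm of the right-hand side is at most $C\|h\|_\nu$ for $|\nu|\le a$. Finally, $S_1\p_x$ has the symbol $\pi|\xi|$, so it differs from $\pi J$ by an operator of order $0$.
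\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}, and of Theorem~\ref{MT3} for $\sigma=0$]
We apply Theorem~\ref{TA} with $A=\Phi$ and $m=1/2$. The operator $\Phi$ is translation invariant, so (H1) is Proposition~\ref{P1} with $\nu=r-3/2$. For $f\in C_0^\infty(\R)$, \eqref{split} and Lemma~\ref{L4} with $\beta=0$ show that
\[
\Phi(f)=V_{k_f}\p_x-\frac\pi{1+f'^2}J+R,
\]
where $R$ has order $0$. By Lemma~\ref{L1}, $V_{k_f}$ is a smooth coefficient. As $\|f'\|_\infty\le C\|f\|_s$, Lemma~\ref{L3} gives (H2). These arguments hold for every $s\in(3/2,2)$. The bound in (H3) follows from \eqref{low} with $\nu=0$.
\end{proof}

\section{The problem with surface tension and gravity}\label{S4}

In regime (b) we rescale time so that $\sigma=1$. Let $s\in(2,3)$, and choose $a>1$ in Section~\ref{S2}. With
\[
\ell_f:=(1+f'q_f)k_f,\qquad w_f:=(1+f'^2)^{-1/2},
\]
the equation \eqref{P} becomes
\begin{equation}\label{Ps}
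\dot f=S_{\ell_f}[(w_f^3f'')']+\Theta\Phi(f)[f],\qquad(w_f^3f'')'=w_f^3f'''-3f'w_f^5(f'')^2.
\end{equation}
By Lemma~\ref{L2}, $f\mapsto\ell_f$ belongs to $C^\omega(H^s,\bK)$ and is bounded on bounded sets. Note that $\ell_f(0)=1$. Moreover, $f\mapsto w_f$ belongs to $C^\omega(H^s,\bB)$. Indeed, $w_f\in\bB$ by (F2), and for $g$ near $f$ we can expand $w_g=w_f\big(1+w_f^2(g'^2-f'^2)\big)^{-1/2}$ in a binomial series in $\bB$.

To put $(f'')^2$ into quasilinear form, we let the second factor carry the higher frequency. With $\wh h(\xi)=\int e^{-ix\xi}h\,dx$, define
\begin{equation}\label{B}
\wh{B(f,h)}(\xi):=\frac1\pi\int_{[|\xi-\eta|<|\eta|]}\wh{f''}(\xi-\eta)\,\wh{h''}(\eta)\,d\eta.
\end{equation}
By symmetry, $B(f,f)=(f'')^2$ for $f\in H^3$. In the domain of integration we have $|\xi|\le2|\eta|$ and $|\xi-\eta|^2|\eta|^2\le|\xi-\eta||\eta|^3$. Young's inequality therefore gives, for $\nu\ge0$,
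\begin{equation}\label{Best}
\|B(f,h)\|_\nu\le C\|\wh{f'}\|_{L_1}\|h\|_{\nu+3}\le C\|f\|_s\|h\|_{\nu+3}.
\end{equation}
If $f\in C_0^\infty(\R)$, then $\wh{f''}$ decreases rapidly, and $B(f,\cdot)$ has order $2$ by the inequalities of Peetre and Young. Now \eqref{Ps} takes the form $\dot f=\Psi(f)[f]$, where
\[
\Psi(f)[h]:=S_{\ell_f}\big[w_f^3h'''-3f'w_f^5B(f,h)\big]+\Theta\Phi(f)[h].
\]

\begin{proof}[Proof of Theorem~\ref{MT2}, and of Theorem~\ref{MT3} for $\sigma>0$]
We apply Theorem~\ref{TA} with $A=\Psi$ and $m=3/2$. All operations in the definition of $\Psi$ are translation invariant. So (H1) follows from Lemma~\ref{L1}, \eqref{low}, and \eqref{Best}, each with $\nu=r-3/2\in[0,a)$.

Let $f\in C_0^\infty(\R)$. Then $S_{\ell_f}$ has order $0$ and $\Phi(f)$ has order $1$. Computing modulo operators of order $2$, we get from Lemma~\ref{L4} with $\beta=f'$ and from \eqref{comm} that
\[
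\Psi(f)\equiv S_{\ell_f}\,\p_x\,w_f^3\,\p_x^2\equiv\pi J\,w_f^3\,\p_x^2\equiv-\pi w_f^3J^3.
\]
Lemma~\ref{L3} gives (H2). These arguments hold for every $s\in(2,3)$.

Finally, $\|(w_f^3f'')'\|_{-1}\le\|f''\|_0\le\|f\|_s$. Since $a>1$, Lemma~\ref{L1} with $\nu=-1$ and \eqref{low} with $\nu=0$ bound the right-hand side of the equation \eqref{Ps} in $H^{-1}$ in terms of $\|f\|_s$. This proves (H3).
\end{proof}

\appendix
\section{The proof of Theorem \ref{TA}}\label{SA}

For $0<T<\infty$ let
\[
Y_T:=L_2((0,T),H^{s-m}),\qquad X_T:=L_2((0,T),H^{s+m})\cap H^1((0,T),H^{s-m}).
\]
By (F3), $X_T\hookrightarrow C([0,T],H^s)$, so each element of $X_T$ has compact range in $H^s$. On compact sets $A$ is Lipschitz continuous and its derivative $\p A$ is bounded.

\begin{lemma}\label{LA1}
Let $K\subset H^s$ be compact and $r\in\{3/2,s\}$. Then \eqref{G} holds for all $f\in K$, with constants $c\in(0,1]$ and $C$ that depend only on $K$.
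\end{lemma}
\begin{proof}
Take $M>\max_K\|f\|_s$ and the corresponding $c$ from (H2). For $g\in C_0^\infty(\R)$ with $\|g\|_s\le M$, let $U_g$ be the open set of all $f\in H^s$ with
\[
\|A(f)-A(g)\|_{\kL(H^{r+m},H^{r-m})}<c/2.
\]
On $U_g$ the inequality \eqref{G} holds with the constants $c/2$ and $C(g)$. Since $C_0^\infty(\R)$ is dense and $A$ is continuous, these sets cover $K$, and finitely many suffice.
\end{proof}

\begin{prop}\label{PA}
The map
\[
\kF:X_T\to Y_T\times H^s,\qquad\kF(f):=(\dot f-A(f)[f],f(0)),
\]
is a real-analytic diffeomorphism onto an open subset of $Y_T\times H^s$.
\end{prop}
\begin{proof}
On a compact set, the Taylor series of $A$ have a common radius of convergence and common Cauchy bounds. Hence $f\mapsto A\circ f$ is analytic from $C([0,T],H^s)$ to $C([0,T],\kL(H^{s+m},H^{s-m}))$, and so $\kF$ is analytic.

Fix $f\in X_T$ and $\psi\in L_2(0,T)$, and let $P_\theta:=\theta A(f)-(1-\theta)J^{2m}$ for $\theta\in[0,1]$. We claim that, for $h\in X_T$ and $\varphi\in L_2(0,T)$,
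\begin{equation}\label{E}
\|\dot h-P_\theta h\|_{s-m}\le\varphi+\psi\|h\|_s\ \text{ a.e.}\quad\Longrightarrow\quad\|h\|_{X_T}\le C\big(\|\varphi\|_{L_2}+\|h(0)\|_s\big),
\end{equation}
with $C$ independent of $\theta$, $h$, and $\varphi$. Indeed, by Lemma~\ref{LA1} the operators $P_\theta$ satisfy \eqref{G} with $r=s$, uniformly in $t$ and $\theta$. So (F3) and Young's inequality give
\[
\frac d{dt}\|h\|_s^2+c\|h\|_{s+m}^2\le C(1+\psi^2)\|h\|_s^2+C\varphi^2.
\]
Gronwall's lemma bounds $h$ in $C([0,T],H^s)\cap L_2((0,T),H^{s+m})$. The assumption in \eqref{E} then bounds $\dot h$ in $Y_T$.

Suppose that $\kF(f)=\kF(g)$, and let $h:=f-g$. Then $h(0)=0$ and
\[
\|\dot h-A(f)[h]\|_{s-m}=\|(A(f)-A(g))[g]\|_{s-m}\le C\|g\|_{s+m}\|h\|_s.
\]
By \eqref{E} with $\varphi=0$ and $\psi=C\|g\|_{s+m}$ we get $h=0$. So $\kF$ is injective.

Next, $\p\kF(f)=L_1$, where $L_\theta\in\kL(X_T,Y_T\times H^s)$ is defined by
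\[
L_\theta h:=\big(\dot h-P_\theta h-\theta\,(\p A(f)[h])[f],\ h(0)\big).
\]
By \eqref{E} with $\psi=C\|f\|_{s+m}$, we have $\|h\|_{X_T}\le C\|L_\theta h\|$ uniformly in $\theta$. In particular $L_0h=(\dot h+J^{2m}h,h(0))$ has closed range. By Duhamel's formula this range contains all data with bounded support in $\xi$, which are dense. So $L_0$ is onto, and by the method of continuity $\p\kF(f)$ is an isomorphism. The inverse function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
\emph{Step 1: Existence and the semiflow.} Let $f_0\in H^s$. The function $f_*(t):=e^{-tJ^{2m}}f_0$ belongs to $X_1$, and $\kF(f_*)=(g,f_0)$ for some $g\in Y_1$. Since $\kF(X_1)$ is open, it contains $({\bf1}_{(T,1)}g,f_0)$ for small $T>0$. The preimage of this pair solves \eqref{QP} on $(0,T)$.

Solutions in $X_T$ are unique by Proposition~\ref{PA}, and each can be continued by restarting at time $T$. We thus obtain $T_+(f_0)\in(0,\infty]$ and a function $f=f(\cdot;f_0)$ on $[0,T_+(f_0))$ such that \eqref{QP} has a solution in $X_T$ exactly when $T<T_+(f_0)$, this solution being $f|_{[0,T]}$. By uniqueness,
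\[
T_+(f(t;f_0))=T_+(f_0)-t,\qquad f(t';f(t;f_0))=f(t+t';f_0).
\]
For each $T>0$ the set
\[
\{f_0:T_+(f_0)>T\}=\{f_0:(0,f_0)\in\kF(X_T)\}
\]
is open in $H^s$. On it, $f_0\mapsto f(\cdot;f_0)=\kF^{-1}(0,f_0)$ is analytic with values in $C([0,T],H^s)$. Hence $(t,f_0)\mapsto f(t;f_0)$ is continuous on a relatively open subset of $[0,\infty)\times H^s$, and it is a semiflow. Since $T_+$ is positive and lower semicontinuous, we also see that
\begin{equation}\label{nolim}
\text{if $T_+(f_0)<\infty$, then $f(t;f_0)$ has no limit in $H^s$ as $t\to T_+(f_0)$.}
\end{equation}

\emph{Step 2: Real-analyticity.} Let $0<t_0<T<T_+(f_0)$. Since $2m\ge1$, the map
\[
(\lambda,\mu,u)\mapsto(\dot u-\lambda A(u)[u]-\mu u',\ u(0))
\]
is analytic from $\R^2\times X_T$ to $Y_T\times H^s$. At $(1,0,f)$ its value is $(0,f_0)$, and its derivative in $u$ is the isomorphism $\p\kF(f)$. For $(\lambda,\mu)$ near $(1,0)$, the implicit function theorem gives $u_{\lambda,\mu}\in X_T$, analytic in $(\lambda,\mu)$, at which the value is again $(0,f_0)$. By translation invariance, $t\mapsto\tau_{\mu t/\lambda}u_{\lambda,\mu}(t/\lambda)$ is a solution of \eqref{QP} in $X_{\lambda T}$, so it equals $f$. Therefore
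\[
u_{\lambda,\mu}(t_0)=f(\lambda t_0,\cdot+\mu t_0),
\]
and $(t,z)\mapsto f(t,\cdot+z)\in H^s$ is analytic near $(t_0,0)$. Evaluating at any $x_0\in\R$ shows that $f$ is analytic near $(t_0,x_0)$. Differentiating $n$ times in $z$ at $z=0$ shows that $t\mapsto\p_x^nf(t)\in H^s$ is analytic near $t_0$. This proves the regularity stated in Theorem~\ref{MT3}. In particular, $f$ is a classical solution in the class \eqref{class}.

\emph{Step 3: Uniqueness among classical solutions.} Let $\wt f$ solve \eqref{QP} on $[0,\wt T)$ and have the regularity \eqref{class} there. Given $\e\in(0,\wt T)$, set
\[
u:=\wt f(\e+\cdot),\qquad v:=f(\cdot;\wt f(\e)),\qquad h:=v-u,
\]
on a compact interval $[0,T]$ where $u$ and $v$ are both defined. Then $h(0)=0$, (F3) applies to $h$ with $r=3/2$, and
\[
\dot h=A(v)[h]+(A(v)-A(u))[u].
\]
The function $u$ is bounded in $H^{3/2+m}$. So (H1) and Lemma~\ref{LA1} with $r=3/2$ give
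\[
\frac12\frac d{dt}\|h\|_{3/2}^2\le-c\|h\|_{3/2+m}^2+C\|h\|_{3/2}^2+C\|h\|_s\|h\|_{3/2+m}\le C\|h\|_{3/2}^2,
\]
where the last step follows by interpolation, as $s<3/2+m$. Hence $h=0$. For fixed $t<\min\{\wt T,T_+(f_0)\}$ and all small $\e$ we thus have $\wt f(\e+t)=f(t;\wt f(\e))$. Letting $\e\to0$ and using Step 1, we get $\wt f(t)=f(t;f_0)$. By \eqref{nolim}, $\wt T\le T_+(f_0)$.

\emph{Step 4: The criterion for global existence.} Assume (H3), and suppose that $T_+<\infty$ and that $f$ is bounded in $H^s$ on $[0,T_+)$. Then $\dot f$ is bounded in $H^{-1}$. By interpolation, $f$ is H\"older continuous on $[0,T_+)$ with values in $H^{\ov s}$, so it has a limit in $H^{\ov s}$ as $t\to T_+$. We now apply Steps 1--3 with $\ov s$ in place of $s$. By Step 3, $f$ is a restriction of the maximal solution $\ov f$ for the index $\ov s$. By \eqref{nolim}, $\ov f$ exists beyond $T_+$. By Step 2, $\ov f$ is continuous at $T_+$ with values in $H^s$. This contradicts \eqref{nolim} for the index $s$.
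\end{proof}

\end{document}
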